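\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\TL}{\mathcal{TL}}
\newcommand{\PA}{\mathcal{P}}
\newcommand{\QA}{\mathcal{Q}}
\newcommand{\tr}{\operatorname{tr}}

\title{Bases and algorithms for the $ADE$ and other finite depth planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute any coefficient of a diagram with $m$ generators,
in Bigelow's basis for an $ADE$ planar algebra,
in time $2^{O(\sqrt m)}$ up to a polynomial factor.
We give a basis of diagrams and an expansion algorithm
for every finite depth subfactor planar algebra and every finite generating set.
We also show that the $ADE$ planar algebras other than $A_N$ and $D_4$
are $\#\mathrm P$-hard to evaluate, whatever generators are used.
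\end{abstract}

\maketitle

%=============================================================
\section{Introduction}

Planar algebras were introduced by Jones \cite{J1}.
A subfactor planar algebra of index less than $4$
has type $A_N$, $D_{2N}$, $E_6$ or $E_8$.
In Appendix~B of \cite{J2},
Jones poses a problem that we can phrase as follows.
\begin{quote}
Find a list of labelled diagrams that is a basis,
and a procedure that rewrites each labelled diagram in terms of that list.
\end{quote}
Following work of Morrison, Peters and Snyder on $D_{2N}$ \cite{MPS},
Bigelow solved this problem for all the $ADE$ planar algebras \cite{B}.
His procedure pulls the generators to the boundary
and resolves the resulting crossings.
No bound on its running time is given.
The method was later adapted to other examples \cite{BMPS}.
For an arbitrary finite depth subfactor planar algebra,
Kodiyalam and Tupurani found a finite presentation
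and a spanning set of diagrams \cite{KT}.

We strengthen Bigelow's theorem in three ways.
Suppose a diagram has $m$ generators and $n$ endpoints.
First, each of its coefficients in Bigelow's basis
can be found in time $2^{O(\sqrt m)}$, up to a polynomial factor.
There is no exponential dependence on $n$,
although the basis is exponentially large.
Second, every finite depth subfactor planar algebra,
with any finite generating set,
has a basis of single diagrams listed by a finite automaton.
For algebraic generators, the expansion in this basis takes time $2^{O(n+\sqrt m)}$.

Third, we determine when a better choice of generators
could make the evaluation of closed diagrams easy.
Among the $ADE$ planar algebras, this happens for $A_N$ and $D_4$.
In every other case, evaluation is $\#\mathrm P$-hard for every algebraic generating set.
Moreover, improving $\sqrt m$ to $o(\sqrt m)$
would do the same for counting the solutions of planar $3$-SAT modulo certain primes.
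These facts follow from a dichotomy
for arbitrary finite sets of algebraic labels
in any $2$-supertransitive planar algebra of non-integer index.

Square root exponents are familiar from the planar Tutte polynomial \cite{SIT},
and Vertigan's hardness theorem for that polynomial \cite{V} is our starting point.
Our main task is to extract a hard Tutte evaluation from arbitrary generators.
Dichotomies are known for the $3$-manifold invariants of fusion categories
and related tensor networks \cite{BS,G},
and for classes of planar graph homomorphism problems \cite{CMY,LM}.
Those results do not concern arbitrary generators of a planar algebra.

Section~\ref{sec:coeff} treats the coefficients in type $E_8$,
and Section~\ref{sec:basis} constructs the general basis.
Section~\ref{sec:four} contains the structure theorem
behind the dichotomy of Section~\ref{sec:dich}.
Section~\ref{sec:ade} collects the consequences for all $ADE$ types
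and says what is left open.

%=============================================================
\section{Planar algebras}

Throughout, $\PA$ is a subfactor planar algebra \cite{J1}
with loop value $\delta$ and index $\delta^2$.
Shadings are omitted from the notation.
An element of one of the unshaded algebras of \cite{B}
is treated as two elements, one for each shading.

\subsection{Composition}

As in \cite{B},
$\PA_n$ is the space with $n$ endpoints,
$\PA^a_b$ has $a$ endpoints on top and $b$ on the bottom,
and $AB$ is $A$ stacked on $B$.
We view $\PA^a_b$ as morphisms from $b$ strands to $a$ strands
and identify $\PA_n$ with $\PA^n_0$.
Thus the basis diagrams of \cite{B} are drawn upside down.
We write $A\otimes B$ for $A$ beside $B$,
and $(x,y)$ for the scalar obtained by gluing $x,y\in\PA_n$ into a sphere.
This bilinear form is nondegenerate.

Let $\TL$ be the Temperley-Lieb planar algebra
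and $P_j$ the Jones-Wenzl idempotent.
Let $u_i\in\TL^k_{k-2}$ be the cup joining top endpoints $i$ and $i+1$,
and $u_i^*$ the corresponding cap.
Put $E_i=u_iu_i^*$ and $f_i=E_i/\delta$.
On two strands we write $E$ for $E_1$.
Closing all strands of $z\in\PA^k_k$ gives $\tr(z)$,
and $\tau(z)=\delta^{-k}\tr(z)$.

\subsection{Diagrams and algorithms}

Let $G$ be a set of elements of $\PA$.
A {\em $G$-diagram} is a planar arc diagram
whose holes, called {\em boxes}, are filled with elements of $G$.
The set $G$ {\em generates} $\PA$ if the $G$-diagrams span it.
It is {\em algebraic} if it is finite
and the values of all closed $G$-diagrams lie in one number field.
The generators in \cite{B} are algebraic.
{\em Evaluation} is the problem of computing these values exactly.

Both $\PA$ and $G$ are fixed.
An input diagram is a list of horizontal slices,
each containing one cup, cap or box.
Running times count bit operations,
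and {\em we omit factors polynomial in the length of the input}.

\subsection{Paths}

Suppose $\PA$ has finite depth.
Let $\Gamma$ be its principal graph, with initial vertex $\star$.
We use the standard path model, as in \cite{JP}.
The vertices of $\Gamma$ are simple objects.
For each vertex $a$, fix a decomposition of $a\otimes1$,
where $1$ is a single strand, with one summand for each edge at $a$.
Let $H_k$ be the vector space on the paths of length $k$ from $\star$,
graded by their final vertex.
Then $\PA^l_k$ is the space of graded maps $H_k\to H_l$.
In particular $\PA_n$ is the component $H_n(\star)$,
and has dimension at most $\delta^n$.
By naturality, a cup, cap or box acts on a path
by replacing the segment beneath it,
with coefficients that depend only on the old and new segments.

If $G$ is an algebraic generating set,
these finitely many coefficients can be taken in a number field.
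Indeed, by nondegeneracy of the pairing,
the $\overline{\mathbb Q}$-span of the $G$-diagrams
is a $\overline{\mathbb Q}$-form of $\PA$.
It is semisimple, so the decompositions can be chosen there.

\begin{defn}
A {\em chain} is a linear functional on $\PA_n$
whose value on a closed path $e_1\cdots e_n$ is given as
$\alpha M_1(e_1)\cdots M_n(e_n)\beta$.
The vectors $\alpha,\beta$ and matrices $M_t(e)$
have algebraic entries and come from a fixed finite set, independent of $n$.
\end{defn}

\begin{lem}
\label{lem:chain}
Let $G$ be an algebraic generating set of a finite depth $\PA$.
The value of a chain on a $G$-diagram with $m$ boxes
can be computed in time $2^{O(\sqrt m)}$.
\end{lem}

\begin{proof}
First suppose every component of the diagram meets the boundary.
Composing the slices gives a sum over labellings of strands by edges of $\Gamma$.
Each term is a product of local weights.
Every region is a disk,
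so agreement of its vertex label at neighbouring strands
forces agreement all the way around it.
Multiply out the cup and cap matrices along each strand.
We obtain a planar tensor network of bounded valence and bounded index range.
It has one vertex for each box,
and a row of $n$ vertices for the chain.
We let the chain index also record the current vertex of $\Gamma$,
which forces the boundary labels to form a closed path at $\star$.

The chain vertices induce an outerplanar graph.
A $3r\times3r$ grid minor contains $r^2$ disjoint $3\times3$ grids,
and none of these is outerplanar.
Each must therefore involve a box, so $r^2\le m$.
A planar graph with no $r\times r$ grid minor has treewidth $O(r)$ \cite{RST},
and a decomposition of this width can be found in polynomial time \cite{ST}.
A network of bounded valence and index range
can be contracted in time exponential in its treewidth \cite{MS}.
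This gives the bound.
If the input has length $\ell$,
every intermediate number is a sum of $2^{O(\ell)}$ products
of $O(\ell)$ fixed algebraic numbers, so has $O(\ell)$ bits.

Closed components are removed beforehand, innermost first.
A loop gives $\delta$.
Any other is evaluated in the same way, with its outer region labelled $\star$.
\end{proof}

%=============================================================
\section{The coefficients}
\label{sec:coeff}

In this section $\PA$ has type $E_8$,
and $S\in\PA_{10}$ is the generator of \cite{B}.
We recall Bigelow's basis.
A {\em height path} is a sequence $\lambda_0=0,\lambda_1,\dots,\lambda_n$
in $\{0,\dots,28\}$ with steps $\pm1$.
Let $w_0$ be empty and put $w_t=(w_{t-1}\otimes1)a_t$,
where $a_t$ is the identity for a step up and the rightmost cup for a step down.
The diagrams $Y_\lambda=w_n\in\TL^n_{\lambda_n}$
are the JW-reduced diagrams of \cite{B}.

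Let $J=\{0,10,18,28\}$.
For each $j\in J$, Bigelow specifies a diagram $X_j\in\PA_j$.
He proves that the diagrams $b_\lambda=Y_\lambda X_{\lambda_n}$ with $\lambda_n\in J$
form a basis of $\PA_n$ \cite[Theorem~5.1]{B}.
Also, $P_j\PA_j$ is zero for $j\le28$ outside $J$,
and has basis $\xi_j=P_jX_j$ for $j\in J$ \cite[Lemmas~3.5, 4.4 and 5.3]{B}.

\begin{thm}
\label{thm:coeff}
Given $\lambda$ and a diagram $D\in\PA_n$ with $m$ copies of $S$,
the coefficient of $b_\lambda$ in $D$ can be computed in time $2^{O(\sqrt m)}$.
The whole expansion takes time $2^{O(\sqrt m)}\dim\PA_n$.
\end{thm}

We will show that this coefficient is a chain.
We do so by comparing $b_\lambda$ with a second basis.

The object $P_h\otimes1$ is the direct sum of $P_{h+1}$ and $P_{h-1}$,
where $P_{-1}=P_{29}=0$.
Take the inclusions to be $P_{h+1}$ and $(P_h\otimes1)u_hP_{h-1}$.
Composing them along a height path $\mu$ of length $n$
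gives a morphism $v_\mu$ from $P_{\mu_n}$ to $n$ strands.
The elements $v_\mu\xi_{\mu_n}$ with $\mu_n\in J$ form a basis of $\PA_n$.
Write
$$b_\lambda=\sum_\mu U_{\lambda\mu}\,v_\mu\xi_{\mu_n}.$$
Call a height path {\em straight} if all its steps go up.

\begin{lem}
\label{lem:U}
There are algebraic constants $c(\sigma,\sigma')$ and $c(\sigma)$,
indexed by height paths of length at most $28$, such that
\begin{equation}
\label{eq:U}
U_{\lambda\mu}=\sum c(\sigma_0,\sigma_1)\cdots c(\sigma_{n-1},\sigma_n)\,c(\sigma_n).
\end{equation}
Here $\sigma_t$ runs over the height paths of length $\lambda_t$ that end at $\mu_t$.
If $\mu=\lambda$ there is one term, and each of its factors is $1$.
\end{lem}

\begin{proof}
Let $\sigma$ and $\sigma'$ have lengths $\lambda_{t-1}$ and $\lambda_t$.
These lengths determine $a_t$.
Expand $a_tv_{\sigma'}$ in the morphisms $v_\rho$,
where $\rho$ has length $\lambda_{t-1}+1$ and ends at the same height as $\sigma'$.
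Let $c(\sigma,\sigma')$ be the coefficient of the path $\rho$ that extends $\sigma$,
or zero if there is none.
Similarly, let $c(\sigma)$ be the coefficient of $v_\sigma\xi_h$ in $X_j$,
where $\sigma$ has length $j$ and ends at $h$.
It is zero unless $h,j\in J$.
Substituting into the recursion for $w_t$ gives \eqref{eq:U}.
If $\mu=\lambda$ then every $\sigma_t$ is straight,
and the factors are $1$ by our choice of the inclusions and of $\xi_j$.
\end{proof}

The inverse of $U$ is a sum over heaps, in the sense of Viennot \cite{Vi}.
For Temperley-Lieb diagrams alone,
inverses of this kind are given by Dyck tilings \cite{KW,SZ,KKP}.

\begin{lem}
\label{lem:inverse}
We have $(U^{-1})_{\mu\lambda}=\alpha M_1\cdots M_n\beta$
for algebraic matrices of fixed size,
where $\alpha$ is fixed,
$M_t$ depends only on $\mu_{t-1},\mu_t,\lambda_{t-1},\lambda_t$,
and $\beta$ only on $\mu_n,\lambda_n$.
\end{lem}

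\begin{proof}
By \eqref{eq:U}, $U_{\lambda\mu}=0$ unless $\mu_t\le\lambda_t$ for all $t$.
Where equality holds, $\sigma_t$ is straight.
So $U_{\lambda\mu}$ is a product over the maximal intervals
$I\subseteq\{1,\dots,n\}$ on which $\mu<\lambda$.
The factor for $I$ depends only on the heights at $I$ and its neighbours.

Regard $U$ as the operator $\lambda\mapsto\sum U_{\lambda\mu}\mu$.
Let $R_I$ be the part of it in which $\mu<\lambda$ exactly on $I$.
Call two intervals {\em distant} if they neither overlap nor are adjacent.
The operators for distant intervals commute,
and $U$ is the sum of the products $\prod R_I$
over all sets of pairwise distant intervals.
The inversion formula of Cartier and Foata \cite{CF} then gives
$$U^{-1}=\sum(-R_{I_1})\cdots(-R_{I_r}).$$
The sum is over words in the intervals,
up to interchange of consecutive distant letters.
Only finitely many terms are nonzero, since each $R_I$ lowers the path.

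A class of words is a family of intervals
with an acyclic orientation of the non-distant pairs.
Say that an interval {\em covers step $t$} if it contains $t-1$ or $t$.
Two intervals are non-distant exactly when they cover a common step.
So a class gives a total order on the intervals covering each step,
and consecutive orders agree where both are defined.
Conversely, any such system of orders is acyclic.
A shortest directed cycle in an interval graph is a triangle,
and the three intervals of a triangle cover a common step.

Now expand every $R_I$ by \eqref{eq:U}.
At position $t$, record $\mu_t$, $\lambda_t$,
and the ordered list of the intervals containing $t$.
For each of these, record only its $\sigma_t$
and the heights at $t$ before and after it acts.
Each lowers the height by at least $2$,
so the list has at most $14$ entries and there are finitely many possible records.

Given the records at $t-1$ and $t$,
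it remains to say which of their entries belong to the same interval,
and how the two lists interleave.
This determines the heights at $t-1$ and $t$ at the moment each interval acts,
and hence all the factors $c(\sigma_{t-1},\sigma_t)$.
Include a sign $-1$ for each interval that starts at $t$.
Summing over these choices defines the entry of $M_t$ indexed by the two records.
The vector $\alpha$ selects the empty list,
and $\beta$ collects the factors $c(\sigma_n)$.
\end{proof}

Theorem~\ref{thm:coeff} now follows.
Let $d_\mu$ be the coefficient of $v_\mu\xi_{\mu_n}$ in $D$.
It is found by applying the projections
$P_{\mu_{t-1}}\otimes1\to P_{\mu_t}$ in turn,
and reading off the resulting multiple of $\xi_{\mu_n}$.
In the path model, the $t$th projection takes a vector of $H_{\mu_{t-1}}$
and the $t$th edge to a vector of $H_{\mu_t}$.
Thus $d_\mu$ is a chain whose $t$th matrices depend only on $\mu_{t-1}$ and $\mu_t$.
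Tensor these with the matrices of Lemma~\ref{lem:inverse},
and make $\mu_t$ part of the matrix index.
This exhibits the required coefficient $\sum_\mu d_\mu(U^{-1})_{\mu\lambda}$ as a chain,
and Lemma~\ref{lem:chain} applies.

%=============================================================
\section{A basis in finite depth}
\label{sec:basis}

Bigelow's diagrams are built from left to right,
with a bounded number of strands left open at each stage.
Every finite depth planar algebra has a basis of this kind.

\begin{defn}
A {\em tile} is a $G$-diagram in some $\PA^{k+1}_{k'}$.
A {\em word} is a sequence of tiles $t_i\in\PA^{k_{i-1}+1}_{k_i}$ with $k_0=0$.
The diagram $w_i\in\PA^i_{k_i}$ of its first $i$ letters
is defined by $w_i=(w_{i-1}\otimes1)t_i$, with $w_0$ empty.
\end{defn}

\begin{thm}
\label{thm:basis}
Let $\PA$ have finite depth, and let $G$ be any finite generating set.
There is a finite automaton, whose letters are tiles,
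such that for every $n$ the diagrams of the accepted words of length $n$
form a basis of $\PA_n$.
If $G$ is algebraic, a $G$-diagram with $m$ boxes and $n$ endpoints
can be expanded in this basis in time $2^{O(n+\sqrt m)}$.
\end{thm}

By finite depth, there is $d\ge2$ such that the identity on $d+1$ strands
is a sum of morphisms that factor through $d-1$ strands.
Relations of this form also give the spanning sets in \cite{KT}.
For each $k\le d$, choose an ordered finite list $T_k$
of tiles in the spaces $\PA^{k+1}_{k'}$ with $k'\le d$, as follows.
\begin{itemize}
\item The list begins with tiles with $k'=0$ that span $H_{k+1}(\star)$.
\item The remaining tiles have $k'>0$, and their images span $H_{k+1}$.
\end{itemize}
For $k<d$ the identity serves as the only remaining tile.
For $k=d$ we use a basis of $G$-diagrams for $\PA^{d+1}_{d-1}$.

It is natural to keep those words that are independent of all earlier words.
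Over $\mathbb C$ it is not clear that this needs only finite memory,
so we make the selection over a finite field.
Let $R\subset\mathbb C$ be a finitely generated ring
that contains the matrix entries of the tiles,
and the inverses of nonzero minors witnessing the two spanning conditions.
The quotient $F$ of $R$ by a maximal ideal is a finite field,
and both conditions hold over $F$.
Until the end of the next proof, all path spaces are over $F$.

For a graded subspace $N\subseteq H_k$,
let $N^+\subseteq H_{k+1}$ be the span of its extensions by one edge.
This operation commutes with sums, images and preimages,
where a map $w$ is extended to $w\otimes1$.
The states of the automaton are the finitely many pairs $(k,N)$ with $k\le d$.
A tile $t\in T_k$ with source $H_{k'}$ leads from $(k,N)$ to $(k',N')$, where
$$N'=t^{-1}\Big(N^++\sum_{s\in T_k,\ s<t}\operatorname{im}s\Big).$$
The initial state and the only accepting state is $(0,0)$.

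\begin{lem}
The accepted words of length $n$ give a basis of $H_n(\star)$ over $F$.
\end{lem}

\begin{proof}
Order the words of each length lexicographically.
For a word $w$, let $V_w$ be the sum of the images of all earlier words of that length.
We claim that $w$ leads to the state $(k,w^{-1}(V_w))$,
and that the images of the words of length $i$ span $H_i$.

Both claims hold for the empty word.
Since the images of the tiles in each $T_k$ span,
the second claim passes from $i$ to $i+1$, and
$$V_{wt}=V_w^++(w\otimes1)\sum_{s<t}\operatorname{im}s.$$
Taking the preimage under $w\otimes1$, and then under $t$, proves the first.

Thus $H_n$ has a filtration with one quotient $H_k/N$ for each word,
where $(k,N)$ is its final state.
If $k>0$, this quotient has no $\star$-component,
because the tiles with source $H_0$ come first and span that component.
If $k=0$, the quotient is a line spanned by the word when $N=0$,
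and is zero otherwise.
\end{proof}

The coordinates of the accepted words therefore form a square matrix over $R$
whose determinant is nonzero in $F$.
The determinant is then nonzero in $\mathbb C$, so we have a basis of $\PA_n$.

For the algorithm, note that each path coordinate is a chain.
Use Lemma~\ref{lem:chain} to find all coordinates of the input diagram
and of the basis diagrams, each of which has $O(n)$ boxes.
Then solve a linear system of size at most $\delta^n$.
This proves Theorem~\ref{thm:basis}.

%=============================================================
\section{Diagrams with four endpoints}
\label{sec:four}

Call a set $G$ {\em elementary} if there are scalars $c_g$
and Temperley-Lieb diagrams $T_g$
such that replacing every $g\in G$ by $c_gT_g$
preserves the values of all closed $G$-diagrams.
If such a set generates $\PA$,
then $g=c_gT_g$ by nondegeneracy, so $\PA$ is spanned by Temperley-Lieb diagrams.

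\begin{thm}
\label{thm:four}
Suppose $\delta^2$ is not an integer.
If every $G$-diagram with four endpoints
is a scalar multiple of a Temperley-Lieb diagram, then $G$ is elementary.
\end{thm}

Here $\PA$ need not have finite depth,
and $G$ need not be closed under adjoints.
We study a counterexample with the fewest endpoints,
and obtain from it representations of the symmetric groups.
Reducing the number of endpoints is a standard method for Holant problems,
where six and eight are also exceptional cases \cite{SC}.

Assume the hypothesis on diagrams with four endpoints, and that $\delta>1$.

\subsection{Monomials}

Let $\QA$ be the span of the $G$-diagrams,
modulo the elements that pair to zero with all $G$-diagrams.
This is a planar algebra with nondegenerate pairing.
Idempotents and nilpotents of $\QA^k_k$
lift to idempotents and nilpotents of the $C^*$-algebra $\PA^k_k$.
Hence nonzero idempotents have positive trace, and nilpotents have trace zero.
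Distinct Temperley-Lieb diagrams are not proportional in $\QA$,
since their $2\times2$ Gram matrix is invertible.

A {\em saddle move} replaces two parallel strands in a small disk by $E$.
In a closed diagram on the sphere,
the outside of that disk has four endpoints.
So by hypothesis,
\begin{equation}
\label{eq:saddle}
\text{a saddle move multiplies the value of a closed diagram by $\delta^{\pm1}$.}
\end{equation}
For $x\in\QA_n$, let $c(x)$ be the result of capping the pairs $(1,2),(3,4),\dots$.
For diagrams $x$ and $y$, applying $n/2$ saddle moves gives
\begin{equation}
\label{eq:cut}
(x,y)=\delta^rc(x)c(y)\quad\text{for some integer $r$ with } |r|\le n/2.
\end{equation}
A label $g$ with $c(g)=0$ is therefore zero in $\QA$, and we discard it.
Rescale the other labels so that $c(g)=1$.
Applying \eqref{eq:cut} around each box
shows that every closed diagram has value in $\delta^{\mathbb Z}$.

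A {\em monomial} is an element of $\QA$
that is a $G$-diagram times an integer power of $\delta$.
Monomials are nonzero, and proportional monomials differ by a power of $\delta$.
Up to proportionality, $\QA_n$ contains only finitely many of them.
Indeed, once $c(x)=1$, equation \eqref{eq:cut} leaves finitely many possibilities
for the pairings of $x$ with a basis of diagrams.

Say that $z\in\QA^k_k$ {\em fixes} the cup $u_i$ if $zu_i=u_i$.

\begin{lem}
\label{lem:fix}
Let $z\in\QA^k_k$ be a monomial.
\begin{enumerate}
\item If $z$ fixes a cup and $\tau(z)=1$, then $z=1$.
\item If $z$ fixes two cups, then it has finite order, so $z^{-1}$ is a monomial.
\item If $z$ fixes three cups, then $z=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Two powers of $z$ are proportional, and they are equal because $z$ fixes a cup.
So some positive power $p$ of $z$ is idempotent.
Then $z(1-p)$ is nilpotent, and $zp=\sum\zeta p_\zeta$
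for roots of unity $\zeta$ and orthogonal idempotents $p_\zeta$ with sum $p$.
Positivity of the traces of idempotents gives (1).

Suppose $z$ fixes $u_i$ and $u_j$.
Then $\tau(pf_i)=\delta^{-2}$,
so $\tau(p)$ is $1$ or $\delta^{-2}$ by \eqref{eq:saddle}.
In the second case, $p-f_ip$ is an idempotent of trace zero.
Then $p=f_ip$ and $f_j=pf_j=f_if_j$, which is false.
So $\tau(p)=1$ and $p=1$, proving (2).

Suppose $z$ fixes $u_i,u_j,u_l$ with $i<j<l$.
Let $\mathbb E$ be the normalized partial trace onto the first $j+1$ strands,
and put $y=\mathbb E(z)$.
This monomial fixes $u_i$ and $u_j$, so it is invertible.
Now $y^{-1}z$ fixes $u_i$ and has $\tau(y^{-1}z)=1$, so $z=y$.
Applying $\mathbb E$ to $yf_l=f_l$ gives $\delta^{-2}y=\delta^{-2}$.
\end{proof}

We will use one more observation twice.
Suppose $z\in\QA^k_k$ is a monomial with $z^2=1$,
and let $r$ be the result of closing its last $k-2$ strands.
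Then $\tr(r^2)$ is obtained from $\tr(z^2)=\delta^k$ by $k-2$ saddle moves,
so it is at least $\delta^2$.
A monomial in $\QA^2_2$ that fixes the cup is $1$ or $f_1$, and $\tr(f_1^2)=1$.
Therefore
\begin{equation}
\label{eq:markov}
\text{if $r$ fixes the cup, then $r=1$.}
\end{equation}

\begin{defn}
A {\em swap} is a monomial $s\in\QA^4_4$
with $su_1=u_3$, $su_2=u_2$ and $su_3=u_1$.
\end{defn}

The last step of the next proof is the classical argument of \cite{DHR}.

\begin{lem}
\label{lem:swap}
If there is a swap, then $\delta^2$ is an integer.
\end{lem}

\begin{proof}
Lemma~\ref{lem:fix}(3) gives $s^2=1$.
Group the strands in pairs, and let $s_i$ be $s$ acting on pairs $i$ and $i+1$.
A cup that occupies one pair slides through $s$ to the other pair.
Sliding shows that $s_1s_2s_1$ and $s_2s_1s_2$ agree on $u_1$, $u_3$ and $u_5$.
So $(s_1s_2)^3$ fixes three cups, and equals $1$.
Thus the symmetric group $S_k$ acts on $k$ pairs.

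Closing the last two strands of $su_1=u_3$
shows that the partial trace of $s$ fixes the cup.
It is the identity by \eqref{eq:markov}.
By induction on $k$, a permutation with $c$ cycles has trace $\delta^{2c}$.
The antisymmetrizer of $S_k$ is then an idempotent of trace
$$\delta^2(\delta^2-1)\cdots(\delta^2-k+1)/k!.$$
This can be non-negative for all $k$ only if $\delta^2$ is an integer.
\end{proof}

\subsection{Leading diagrams}

Suppose some monomial is not a multiple of a Temperley-Lieb diagram,
and let $n$ be the least number of endpoints of such a monomial.
Then $n\ge6$.
(To rule out $n=2$, add a cup beside the monomial and use the hypothesis.)

Let {\em position} $j\in\mathbb Z/n$ lie between endpoints $j$ and $j+1$.
We let $E_j$ act on $\QA_n$ by attaching a cap and a new cup at position $j$,
and put $e_j=E_j/\delta$.
If a Temperley-Lieb diagram $T$ has a cup at $j$, then $e_jT=T$.
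Otherwise $E_jT$ is another diagram.

Let $x\in\QA_n$ be a monomial.
By minimality, $e_jx=c_jD_j$,
where $c_j\in\delta^{\mathbb Z}$ and $D_j$ is a Temperley-Lieb diagram with a cup at $j$.
We always scale $x$ so that $\max c_j=1$.
The diagrams $D_j$ with $c_j=1$ are the {\em leading diagrams} of $x$.

\begin{lem}
\label{lem:lead}
Let $T$ be a leading diagram of $x$.
If $T$ has a cup at $i$, then $e_ix=T$.
In particular, distinct leading diagrams have no cup in common.
If $c_j<1$, then $e_jx=e_jT$.
\end{lem}

\begin{proof}
Let $\bar T$ be the mirror image of $T$.
For every cup $i$ of $T$ we have $(\bar T,x)=(\bar T,e_ix)=c_i(\bar T,D_i)$.
For one such $i$ this is $\delta^{n/2}$, so it is for all of them.
Since $(\bar T,D_i)<\delta^{n/2}$ unless $D_i=T$, the first claim follows.

If $c_j<1$, then $j$ is not a cup of $T$.
There is a cup $i$ of $T$ that is not adjacent to $j$,
because $n\ge6$ and $T$ has either two antipodal cups or at least three cups.
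Then
$$c_je_iD_j=e_je_ix=\delta^{-1}E_jT.$$
As $c_j\le\delta^{-1}$, this forces $c_j=\delta^{-1}$ and $D_j=E_jT$.
\end{proof}

\begin{lem}
\label{lem:two}
Some monomial in $\QA_n$ has two distinct leading diagrams.
\end{lem}

\begin{proof}
Suppose not.
By Lemma~\ref{lem:lead},
every monomial is its leading diagram plus an element killed by all caps.
By nondegeneracy, we can find monomials $x=T+x'$ and $y=T'+y'$ of this form
with $(x',y')\ne0$.
Then
$$(x,y)\ne(T,T'),\qquad(E_jx,y)=(E_jT,T')\quad\text{for all $j$.}$$
By \eqref{eq:saddle}, the ratios of $(E_jT,T')$ to $(T,T')$ and to $(x,y)$
are $\delta$ and $\delta^{-1}$ in some order.
Taking $j$ to be a cup of $T$ gives $(x,y)=\delta^2(T,T')$.
Hence $(E_jT,T')=\delta(T,T')$ for every $j$.
This means that consecutive endpoints always lie on the same loop of $T\cup T'$.
So there is a single loop, and $(x,y)=\delta^3$.

Cut three consecutive strands between $x$ and $y$.
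We get a monomial $z\in\QA^3_3$ with $\tau(z)=1$,
whose bottom endpoints we take to be those of $x$.
Cutting $T\cup T'$ in the same way gives a diagram $z_0$ whose closure is one loop,
say $z_0=u_1u_2^*$.
The other case, $u_2u_1^*$, is symmetric.

We claim that $zu_i=z_0u_i$ for $i=1,2$.
Attaching $u_i$ kills $x'$,
and turns $T$ into a multiple of a diagram with $n-2\ge4$ endpoints,
all but one of them joined to $y$.
That diagram has at least two cups, so one of them kills $y'$.
This proves the claim.
Thus $z$ fixes $u_1$, and $z=1$ by Lemma~\ref{lem:fix}(1).
This contradicts $zu_2=\delta u_1$.
\end{proof}

\begin{lem}
\label{lem:eight}
If $n\ge8$, there is a swap.
\end{lem}

\begin{proof}
Take $x$ as in Lemma~\ref{lem:two},
and let $T,T'$ be any two of its leading diagrams.
Choose a cup $j$ of $T'$ and a cup $i$ of $T$ not adjacent to it.
From $e_je_ix=e_ie_jx$ we get $E_jT=E_iT'$.
Call this diagram $W$.
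It comes from $T$ by replacing two arcs with the cup $j$ and an arc $\alpha$,
on a set $L$ of four endpoints.
It comes from $T'$ by replacing two arcs with the cup $i$ and an arc $\beta$,
on a set $L'$.
Note that $\alpha$ is not the cup $i$, and $\beta$ is not the cup $j$.

Any other arc of $W$ belongs to both $T$ and $T'$,
and has all of $L$ on one side and all of $L'$ on one side.
It must separate $L$ from $L'$, or else $T$ and $T'$ would share a cup.
If $\alpha=\beta$, there can be no such arc, and $n=6$.
So $L$ and $L'$ are disjoint, and $T$ and $T'$ differ at eight endpoints.
There are two possibilities.
\begin{itemize}
\item[(I)] $L$ and $L'$ are antipodal intervals.
Within each, one of $T,T'$ has cups at the two outer positions,
and the other has a cup at the middle position.
They have no further cups.
\item[(II)] $n=8$, and the two arcs of $W$ on $L'$ lie in different gaps of $L$, and vice versa.
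Then $W$ consists of four cups, alternately on $L$ and $L'$.
Each of $T,T'$ has just two cups, which are antipodal,
and together these fill the four positions of one parity.
\end{itemize}

If some $c_l<1$, then $E_lT=E_lT'$ by Lemma~\ref{lem:lead},
so $T$ and $T'$ differ at no more than six endpoints.
Hence all $c_l=1$, and the cups of the leading diagrams partition the $n$ positions.
Two leading diagrams have at most six cups between them,
so there are at least three leading diagrams.

Suppose every pair has type (I).
Then every leading diagram has three cups.
Those of $T$ are at $a-1$, $a+1$ and $a+n/2$ for a unique $a$,
and every other leading diagram has a cup at $a$.
This is impossible.

So some pair has type (II), and $n=8$.
A third leading diagram has its cups at the other parity.
It has type (I) with each of the first two, so it has four cups.
After renumbering, the three leading diagrams are
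$$(23)(14)(58)(67),\qquad(45)(36)(27)(18),\qquad(12)(34)(56)(78).$$
Draw $x$ with the endpoints $2,3,4,5$ on the bottom.
The equations $e_lx=D_l$ for $l=2,3,4$ say that $x/\delta$ is a swap.
\end{proof}

\begin{lem}
\label{lem:six}
If $n=6$, there is a swap.
\end{lem}

\begin{proof}
First suppose that, for one of the shadings,
there is a monomial $h\ne1$ in $\QA^3_3$ with
\begin{equation}
\label{eq:h}
hu_i=u_i,\qquad u_i^*h=u_i^*\qquad(i=1,2).
\end{equation}
By Lemma~\ref{lem:fix}(2), $h^{-1}$ is another such monomial.
Closing the left or right strand of $h^{\pm1}$
gives a monomial that multiplies the cup by $\delta$,
so it gives either $\delta$ times the identity or $E$.
The former would imply $\tau(h^{\pm1})=1$, contrary to Lemma~\ref{lem:fix}(1).
So all these partial traces equal $E$.

Stack $h^{-1},h,h^{-1}$ and close the first strand around the left.
Cut the third strand in each of the two gaps between the boxes,
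and pull the four new ends out to the right.
Turn the picture so that these four ends are at the bottom, and call it $s$.
Rejoining the ends in one gap cancels $h$ with one $h^{-1}$,
and leaves the left partial trace $E$ of the other.
This gives $su_1=u_3$ and $su_3=u_1$.
Joining the middle two ends replaces $h$ by its right partial trace $E_1$,
which absorbs both copies of $h^{-1}$ by \eqref{eq:h}.
This gives $su_2=u_2$, so $s$ is a swap.

Now suppose that $1$ is the only monomial satisfying \eqref{eq:h}.
Take $x$ as in Lemma~\ref{lem:two}.
Two of the five diagrams with six endpoints have three cups,
and the other three consist of parallel strands.
Since leading diagrams share no cup, those of $x$ are all of the same kind.
If they were $E_1$ and $E_2$, then $x/\delta\ne1$ would satisfy \eqref{eq:h}.
So after a rotation, $u_1u_2^*$ and $u_2u_1^*$ are leading.
Then $t=x/\delta$ interchanges $u_1$ with $u_2$, and $u_1^*$ with $u_2^*$.
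Call a monomial with this property a {\em flip}.
A product of two flips satisfies \eqref{eq:h}.
Hence $t^2=1$, and each shading has at most one flip.

Closing the right strand of $tu_1=u_2$
shows that the right partial trace of $t$ fixes the cup.
It is the identity by \eqref{eq:markov}.
Thus the third parallel diagram is also leading, and every rotation of $t$ is a flip.
Let $t'$ be the flip of the other shading,
and put $t_1=t\otimes1$ and $t_2=1\otimes t'$.
Both $t_1u_3$ and $t_2u_1$ are rotations of $t$, with the same shading,
so they are equal.
For $s=t_2t_1$ we get
$$su_1=u_3,\qquad su_3=t_2^2u_1=u_1,\qquad su_2=t_2u_1=t_1u_3.$$
Also $s^2u_2=t_2t_1^2u_3=u_2$.
So $s^2$ fixes three cups, and $s^2=1$.
The proof of Lemma~\ref{lem:swap} uses the equation $su_2=u_2$ only to obtain $s^2=1$,
so its conclusion holds for this $s$.
We extend the word {\em swap} to include any monomial $s$ with $s^2=1$ and $su_1=u_3$.
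\end{proof}

If $\delta^2$ is not an integer,
Lemmas~\ref{lem:swap}, \ref{lem:eight} and~\ref{lem:six} show that no such $n$ exists.
Every label is then a multiple of a Temperley-Lieb diagram in $\QA$.
Closed diagrams have the same values in $\QA$ as in $\PA$,
so Theorem~\ref{thm:four} is proved.

%=============================================================
\section{The dichotomy}
\label{sec:dich}

A planar algebra is {\em $2$-supertransitive} if $\PA_4$ is spanned by $1$ and $E$.

\begin{thm}
\label{thm:dich}
Let $\PA$ be $2$-supertransitive with non-integer index,
and let $G$ be any algebraic set of elements.
If $G$ is elementary, evaluation takes polynomial time.
Otherwise the following hold.
\begin{enumerate}
\item Evaluation is $\#\mathrm P$-hard under Turing reductions.
\item For infinitely many primes $p$,
the number of solutions modulo $p$ of a planar $3$-CNF formula with $M$ clauses
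can be read from the value of one closed $G$-diagram with $O(M)$ boxes.
The diagram can be constructed in polynomial time.
\end{enumerate}
\end{thm}

In the elementary case, evaluation amounts to counting loops.
Otherwise, Theorem~\ref{thm:four} provides a $G$-diagram
equal to $a+bE$ with $ab\ne0$.
Its coefficients are algebraic.

Put this diagram at every vertex of the medial graph of a connected plane graph.
By the usual expansion into loops,
the value is an explicit nonzero multiple of the Tutte polynomial of the graph at
$$(x,y)=(1+\delta a/b,\ 1+\delta b/a).$$
Vertigan \cite{V} proved that this evaluation is $\#\mathrm P$-hard
for planar graphs at every algebraic point,
except when $(x-1)(y-1)\in\{1,2\}$,
or $(x,y)$ is $(1,1)$, $(-1,-1)$ or $(\omega^{\pm1},\omega^{\mp1})$
with $\omega=e^{2\pi i/3}$.
At all the exceptions $(x-1)(y-1)$ is an integer,
whereas for us it is $\delta^2$.
This proves (1).

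For (2) we must control the size of the reduction.
We use the series and parallel compositions of \cite{JVW},
and replace interpolation by a congruence, as is done for the permanent in \cite{D}.
The use of algebraic groups in the next lemma is in the spirit of \cite{K}.

A {\em network} is a diagram whose boxes are arbitrary elements $\alpha+\beta E$
with $\alpha,\beta\in\overline{\mathbb Q}$.
Put $p_0=f_1$ and $p_1=1-f_1$ in $\TL^2_2$.

\begin{lem}
\label{lem:network}
For every invertible $2\times2$ matrix $C$ over $\overline{\mathbb Q}$,
some network equals $\sum_{s,t}C_{st}\,p_s\otimes p_t$ in $\TL$.
\end{lem}

\begin{proof}
For a $2\times2$ matrix $A$, put $[A]=\sum A_{ij}u_iu_j^*\in\TL^3_3$.
These elements form an ideal $I$,
which is a $2\times2$ matrix algebra because $\delta^2\ne1$.
The invertible elements of $1+I$ form a group $GL_2$.
Its connected subgroups $\{1+tE_1\}$ and $\{1+tE_2\}$
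generate a closed subgroup whose Lie algebra contains $E_1$ and $E_2$.
It also contains the commutators $E_1E_2-E_2E_1$ and $\delta(E_1E_2+E_2E_1)-2E_1$,
so it is all of $I$.
Thus every invertible element of $1+I$ is a network.
One of these is $1+E_1E_2$,
and a rotation of it is $u_1u_2^*+u_2u_1^*$.
Multiplying by the group, we see that $[A]$ is a network for every invertible $A$.

On four strands, let $g=1+(\delta^{-1}-\delta)E_3$ and $\kappa=2-\delta^2$.
For $i,j\in\{1,2\}$, direct calculation gives
$u_i^*gu_j=(K_0)_{ij}\,p_0+(K_1)_{ij}\,p_1$, where
$$K_0=\begin{pmatrix}\delta\kappa&\kappa\\ \kappa&\delta^{-1}\end{pmatrix},
\qquad
K_1=\begin{pmatrix}\delta&1\\ 1&\delta^{-1}\end{pmatrix}.$$
Here $\det K_0=\kappa(\delta^2-1)\ne0$ and $\det K_1=0$.
Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
so that $K_s\Omega K_s=(\det K_s)\Omega$.
With each bracket acting on the first three strands,
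$$[A]\,g\,[\Omega]\,g\,[\Omega^{-1}]=\det K_0\sum_{i,j}A_{ij}\,u_ip_0u_j^*.$$
A quarter turn takes the right side to $\sum C_{st}\,p_s\otimes p_t$,
where $C$ is $A$ multiplied on each side by a fixed invertible matrix.
\end{proof}

\begin{lem}
\label{lem:modp}
Let $\mathfrak p$ be a prime, with residue field $\mathbb F_p$,
of a number field containing $a$, $b$ and $\delta$.
Suppose $a$, $b$ and $\delta^2-k$ for $0\le k\le4$ are units at $\mathfrak p$.
Then every nonzero $\alpha+\beta E$ over $\mathbb F_p$
is a scalar multiple of the reduction of a $G$-diagram.
\end{lem}

\begin{proof}
We may assume $\alpha\beta\ne0$.
Put $\Delta=\delta^2\in\mathbb F_p$.
The hypothesis implies $p\ge7$.
Compose copies of $a+bE$ vertically and horizontally in all possible ways.
Let $V\subseteq\mathbb F_p^\times$ be the set of residues $\delta b'/a'$
of the resulting diagrams $a'+b'E$ in which $a'$ and $b'$ are units.
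Vertical composition multiplies the numbers $a'$ and the numbers $a'+\delta b'$.
Horizontal composition multiplies $b'$ and $b'+\delta a'$.
Hence $\{1\}\cup(1+V)$ and $\{1\}\cup(1+\Delta/V)$ are closed under multiplication.
Both have $r=|V|+1\ge2$ elements.
We must show that $r=p$, so suppose $r<p$.

Each of the two sets is a group of roots of unity, possibly with $0$ adjoined.
So $V$ and $\Delta/V$ are the sets of roots of $F_\epsilon$ and $F_{\epsilon'}$
for some $\epsilon,\epsilon'\in\{0,1\}$, where
$F_\epsilon(v)=((1+v)^r-1-\epsilon v)/v$.
It follows that
$$v^{r-1}F_\epsilon(\Delta/v)=(r-\epsilon)F_{\epsilon'}(v).$$
If $r=2$, this gives $\Delta=(2-\epsilon)(2-\epsilon')\in\{1,2,4\}$.
If $r\ge3$, the coefficient of $v^{r-2}$ gives $(r-1)\Delta=2(r-\epsilon)$.
As $\Delta\ne2$, we get $\epsilon=0$, and by symmetry $\epsilon'=0$.
The coefficient of $v^{r-3}$ then gives $(r-2)\Delta^2=3r$.
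Eliminating $r$ yields $\Delta(\Delta-1)(\Delta-3)=0$.
Each case contradicts the hypothesis.
\end{proof}

To finish the proof of (2),
embed the incidence graph of the formula in the plane,
and give each vertex a spin in $\{0,1\}$.
A variable has weight $1$, and a clause with spin $t$ has weight $(-1)^t$.
An edge has weight $0$ if its clause has spin $1$ and its literal is true,
and weight $1$ otherwise.
Summing over the spin of a clause gives $1$ if the clause is satisfied and $0$ if not.
So the partition function is the number of solutions.
Only two matrices of edge weights occur, and both are invertible.

Draw a closed cable of two strands around each vertex and its half-edges.
Where two cables meet along an edge,
insert the network of Lemma~\ref{lem:network} for the matrix of that edge.
On the cable of a vertex with weights $w_0,w_1$,
insert $\sum_sw_sp_s/\tr(p_s)$.
Since $p_0$ and $p_1$ are orthogonal idempotents,
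the value of this closed network is the partition function.

The network has $O(M)$ boxes,
taken from a finite list that does not depend on the formula.
Take a number field that contains their coefficients and the values of closed $G$-diagrams.
It has infinitely many primes $\mathfrak p$ of degree one.
For all but finitely many of them,
the nonzero coefficients are units and Lemma~\ref{lem:modp} applies.
Replace each box by a fixed $G$-diagram
that is congruent to a unit multiple of it.
A rotation of the box takes care of the shading if necessary.
The result has $O(M)$ boxes,
and its value modulo $\mathfrak p$ is a known nonzero multiple of the number of solutions.
This proves Theorem~\ref{thm:dich}.

%=============================================================
\section{All the $ADE$ planar algebras}
\label{sec:ade}

\begin{thm}
Let $\PA$ be a subfactor planar algebra of index less than $4$.
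\begin{enumerate}
\item With the generators and basis of \cite{B},
each coefficient of a diagram with $m$ boxes
can be computed in time $2^{O(\sqrt m)}$.
In type $A_N$ the time is polynomial.
\item In types $A_N$ and $D_4$,
some algebraic generating set has polynomial time evaluation.
\item In types $D_{2N}$ for $N\ge3$, $E_6$ and $E_8$,
conclusions (1) and (2) of Theorem~\ref{thm:dich}
hold for every algebraic generating set.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), use the bases of \cite[Section~6]{B} in Section~\ref{sec:coeff}.
In types $A_N$, $D_{2N}$ and $E_6$,
the number $28$ becomes $N-1$, $4N-4$ and $10$,
and $J$ becomes $\{0\}$, $\{0,4N-4\}$ and $\{0,6\}$.
Nothing else changes.
In type $A_N$ there are no boxes.

For (2), the empty set generates $A_N$.
The planar algebra $D_4$ is the translation invariant part
of the spin model on $\mathbb Z/3$ (see \cite{J1}).
Let $f_1,p,p'$ be the minimal idempotents of $\PA^2_2$,
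and put $g=f_1+\omega p+\omega^2p'$.
The powers of $g$ span $\PA_4$, so $g$ generates $\PA$.
In one shading, $g$ imposes the constraint $\sigma'=\sigma\pm1$ on two spins.
In the other, it gives them the weight $\omega^{\pm(\sigma-\sigma')}$.
Up to a power of $\delta$,
a closed diagram is thus the sum of a character
over the solutions of a linear system over $\mathbb F_3$.
Gaussian elimination computes this sum.

The algebras in (3) are $2$-supertransitive
and are not spanned by Temperley-Lieb diagrams,
so no generating set is elementary.
Their indices are $4\cos^2(\pi/h)$ with $h\ge10$, which are not integers.
\end{proof}

The choice of generator matters for $D_4$.
Bigelow's generator satisfies $S^2=P_2=1-E/\delta$.
This gives the point $(-2,0)$ of the Tutte plane,
so evaluation with his generator is $\#\mathrm P$-hard.

Neither hypothesis of Theorem~\ref{thm:dich} can be dropped.
For each integer $N\ge4$,
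the $S_N$-invariant part of the spin model on $N$ points
is $2$-supertransitive of index $N$, and is larger than $\TL$.
It is generated by the box that equates opposite spins among four,
and closed diagrams are evaluated by counting connected components.
The tensor square of $A_4$ has non-integer index and is larger than $\TL$.
It is generated by finitely many pairs of Temperley-Lieb diagrams,
and closed diagrams are evaluated by counting loops in each factor.

We have not classified all finite depth planar algebras
that admit an easy generating set.
Nor do we know whether the basis in Theorem~\ref{thm:basis}
can always be chosen so that single coefficients
obey the bound of Theorem~\ref{thm:coeff}.
Finally, our lower bounds are reductions between problems,
and do not give an unconditional bound on running time.

\end{document}
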